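# Parton distribution functions with optimally correlated uncertainties between perturbative orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A construction is given for parton distribution functions (PDFs) with uncertainties correlated between any number of perturbative orders. The data are fitted once and the lower-order sets are derived from that fit. At leading order in the experimental errors, every mixed-order prediction then has the smallest variance compatible with its noise-free value. With $p$ fit parameters, $p$ error members describe $K+1$ orders, whereas separate fits need up to $(K+1)p$. For linear fits, the total variance of the difference between a lower order and the highest one is exactly halved, which is optimal. In a linear Gaussian model of missing higher orders with universal and process-specific parts, one family of sets is proved to be minimax optimal for all processes at once. It improves both on order-matched fits, with or without a theory covariance matrix, and on highest-order PDFs used with lower-order matrix elements. The $WW$ to $Z$ cross-section ratio serves as an example. The results are analytic, and no numerical fit is performed.

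## 1 Introduction

Precision predictions for the LHC often combine processes that are known to different orders in QCD. In a ratio of such cross sections, the PDF uncertainties cancel only to the extent that the PDFs used at the different orders are correlated.

Correlated sets at leading (LO), next-to-leading (NLO) and next-to-next-to-leading order (NNLO) were introduced by the HERAFitter developers [1]. They fitted each order separately to the same 1500 replicas of the HERA data, using 13 parameters. The result was compressed to 45 eigenvectors for the LO–NLO pair and 39 for the NLO–NNLO pair, and was applied to the ratio of $WW$ production at NLO to $Z$ production at NNLO. Ball, Forte and Stegeman later showed that common replicas capture only the data-driven part of the correlation when the data do not determine a unique best fit [2].

Missing higher orders are now included in fits through covariance matrices [3] or nuisance parameters [4, 5]. Their correlation with the uncertainty of the prediction is also understood [6, 7]. The mismatch of orders remains, however. Approximate N³LO fits [4, 8] describe hadronic data with NNLO calculations plus approximate corrections or extra uncertainties [9]. A lower-order calculation is usually paired either with PDFs fitted at its own order or with the highest-order PDFs.

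This paper shows that neither choice is optimal in general, and constructs the optimal one. The lower-order sets are fitted to higher-order predictions, an operation called *descent* below. The closest earlier work concerns LO sets for event generators [10, 11], in particular the CT09MC sets, which were fitted to real data together with NLO pseudo-data [11]. Those studies aimed at better central values. The new results here are the joint error sets, their optimality for all mixed-order predictions, and the exact size of the gain. The statistical tools are classical: conditioning on sufficient or efficient statistics [12], best linear prediction [13], comparison of ridge estimators [14] and interpolatory algorithms [15].

## 2 PDF analysis

The orders are labelled $k=0,\dots,K$, starting from LO. At order $k$, the predictions for the data form a smooth function $t_k(\theta)$ of $p$ PDF parameters. The data are

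$$y=\mu+\xi,\qquad \mu=t_K(\theta_*),$$

where $\xi$ is centred and Gaussian. Its covariance may include a theory covariance for orders beyond $K$, and is made the unit matrix by a linear change of variables. Nothing is assumed about the size of $t_k-t_K$.

The order-$k$ fit $F_k(y)$ minimises $(y-t_k)^TW_k(y-t_k)$. Here $W_K=1$, and the other weights are arbitrary positive-definite matrices, so that fits with a theory covariance matrix are covered. Each $F_k$ follows a minimum that is non-degenerate at $y=\mu$, where the Jacobian $J_k=\partial t_k/\partial\theta$ has rank $p$. Differentiating the stationarity condition gives

$$A_k\equiv\frac{\partial F_k}{\partial y}(\mu)=\Big(J_k^TW_kJ_k-\sum_i\,[W_k(\mu-t_k)]_i\,\partial^2t_{k,i}\Big)^{-1}J_k^TW_k. \tag{1}$$

The residual term is discussed in Ref. [16]. It vanishes for $k=K$, so $P=J_KA_K$ is the orthogonal projector onto the range of $J_K$.

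The separate fits of Ref. [1] use $F_k(y)$ at every order. The descended sets are instead defined by

$$\hat\theta=F_K(y),\qquad \theta_k^{\rm d}=F_k\big(t_K(\hat\theta)\big). \tag{2}$$

Since $F_K(t_K(\theta))=\theta$, the highest-order set is unchanged. Consider any smooth mixed-order prediction $X(y)=O(F_0(y),\dots,F_K(y))$, such as a ratio of cross sections. Its descended version is $X^{\rm d}(y)=X(t_K(\hat\theta))$. Variances are first taken at leading order in $\xi$, which is the accuracy of linear error propagation.

**Statement 1.** *$X$ and $X^{\rm d}$ have the same noise-free value. With $b=\nabla X(\mu)$,*

$$\operatorname{Var}X^{\rm d}=|Pb|^2=\operatorname{Var}X-|(1-P)b|^2. \tag{3}$$

*No differentiable function of the data with the same noise-free values, for all $\theta$ near $\theta_*$, has a smaller variance than $X^{\rm d}$.*

*Proof.* For $y=t_K(\theta)$ one has $\hat\theta=\theta$, so the two predictions agree. By the chain rule, their fluctuations are $b^T\xi$ and $b^TP\xi$, which gives Eq. (3). Let $X'$ have gradient $b'$ and satisfy $X'(t_K(\theta))=X(t_K(\theta))$. Differentiation gives $J_K^Tb'=J_K^Tb$. Hence $Pb'=Pb$ and $|b'|^2\ge|Pb|^2$. ∎

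The term removed in Eq. (3) comes from the residual of the highest-order fit. At this accuracy the residual carries no information on the PDFs, yet a separate lower-order fit responds to it.

The eigenvector representation needs no replicas. Choose $u_1,\dots,u_p$ with $\sum_ju_ju_j^T=(J_K^TJ_K)^{-1}$. Member $j$ at order $k$ has the parameters

$$\theta_k^{\rm d}+A_kJ_Ku_j, \tag{4}$$

with the derivatives evaluated at the fits (2).

**Statement 2.** *The $p$ members (4) reproduce the joint covariance of all descended sets, and fewer cannot. For separate fits, the minimal number is the dimension of $\sum_k\operatorname{range}(W_kJ_k)$, which can equal $(K+1)p$.*

*Proof.* The minimal number of members is the rank of the joint covariance. The descended fluctuations are $A_kJ_K\,\delta\hat\theta$, and the block with $k=K$ is $\delta\hat\theta$ itself, so the rank is $p$. For separate fits, the rank is that of the stacked matrices $A_k$. By Eq. (1), the rows of $A_k$ span the range of $W_kJ_k$.

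To attain $(K+1)p$, take $W_k=1$ and $p$ non-singlet Mellin moments. Let each be measured at $K+1$ or more distinct values $\alpha_i$ of the coupling. Before the change of variables, the prediction for moment $m$ is $\theta_m\alpha_i^{\gamma_m}\sum_{n\le k}r_{mn}\alpha_i^n$. If all $r_{mn}\ne0$, the Jacobians of the $K+1$ orders span the vectors $(\alpha_i^{\gamma_m+n})_i$ with $n=0,\dots,K$. These are independent by the Vandermonde determinant. ∎

For the parameterisation of Ref. [1], 13 members thus describe LO, NLO and NNLO together. At the same accuracy, separate fits need up to 26 for a pair of orders and up to 39 for all three.

The cancellation between orders can be measured by the difference $\Delta=t_k(\theta_k)-t_K(\hat\theta)$ of the fitted cross sections, where $\theta_k$ is the chosen order-$k$ parameter vector.

**Statement 3.** *Let $t_k$ and $t_K$ be affine in the parameters and let $W_k=1$. Then descent reduces $\sum_i\operatorname{Var}\Delta_i$ to exactly half of its value for separate fits. No choice of $\theta_k$ as a function of the data gives less.*

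*Proof.* Let $P_k$ be the orthogonal projector onto the range of $J_k$. For separate fits, $\Delta$ fluctuates by $(P_k-P)\xi$, so

$$\sum_i\operatorname{Var}\Delta_i=\operatorname{tr}(P_k-P)^2=2\,(p-\operatorname{tr}P_kP).$$

For any $\theta_k(y)$, the total variance is the sum of those of $P_k\Delta$ and $(1-P_k)\Delta$. The second vector equals $-(1-P_k)P\xi$ plus a constant, and contributes $p-\operatorname{tr}P_kP$. For descent, the normal equations give $P_k\Delta=0$. ∎

The gain of Statement 1 has an exact counterpart at finite errors. Suppose that $t_K$ takes values in an affine subspace $\mu_0+\mathcal L$, and let $\Pi$ project orthogonally onto $\mathcal L$. For deep-inelastic scattering (DIS) with a linear parameterisation, $\Pi=P$. For any square-integrable prediction $X$, however non-linear, define

$$\bar X(y)=\big\langle X\big(\mu_0+\Pi(y-\mu_0)+(1-\Pi)\eta\big)\big\rangle_\eta ,$$

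where $\eta$ is simulated standard Gaussian noise. The highest-order fit depends only on $\Pi y$ and is unaffected. The residual $(1-\Pi)(y-\mu_0)=(1-\Pi)\xi$ is independent of $\Pi y$, so $\bar X$ is the conditional mean of $X$ given $\Pi y$. For any fixed target $\tau$ it follows that

$$\langle(\bar X-\tau)^2\rangle=\langle(X-\tau)^2\rangle-\langle(X-\bar X)^2\rangle .$$

The descent (2) keeps the noise-free limit of the separate fits, and therefore also keeps their error from missing higher orders. This error can be reduced by choosing the weights and the pseudo-data of the descent differently.

For this purpose, a PDF is represented by its deviation $\phi$ from a reference set, tabulated in flavour, $x$ and scale. A process $a$ is a block of observables calculated to order $k_a\le K$. The observables may be logarithms of cross sections, so that ratios become differences. To linear order in $\phi$ and in the corrections,

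$$\sigma_a^{(k)}[\phi]=\sum_{n=0}^{k}c_{a,n}+D_a\phi,\qquad \sigma_a=\sigma_a^{(K+1)}[\Phi\theta]. \tag{5}$$

Here $c_{a,n}$ is the order-$n$ partonic contribution evaluated with the reference set, and $D_a$ is the PDF sensitivity. The parameterised PDF with order-$K$ evolution is $\Phi\theta$, and $\sigma_a$ is the true value. The index $K+1$ collects everything beyond order $K$, including the evolution.

The corrections are modelled as

$$c_{a,n}=D_av_n+e_{a,n},\qquad n=1,\dots,K+1. \tag{6}$$

The universal shifts $v_n$ and the process-specific terms $e_{a,n}$ are independent centred Gaussian vectors, with covariances $U_n\succeq0$ and $S_{a,n}\succ0$. This extends to every order the distinction made in Refs. [3, 7] between variations correlated across all processes and variations correlated within one process.

There is a physical reason to allow $U_n\ne0$ even where the evolution is known. A change of factorisation scheme at order $n$ changes every $c_{a,n}$ by $D_a$ acting on a common PDF shift. A vanishing $v_n$ is therefore a special property of a scheme.

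For $n\le K$, stack all processes with $k_a\ge n$ into $c_n$, $D_n$ and the block-diagonal matrix $S_n$. These reference processes need to be calculated, but need not be measured. Given $c_n$, the shift $v_n$ is Gaussian with mean and covariance

$$\hat v_n=B_nc_n,\qquad \Omega_n=U_n-B_nD_nU_n,\qquad B_n=U_nD_n^T(D_nU_nD_n^T+S_n)^{-1}. \tag{7}$$

For the last index, $\hat v_{K+1}=0$ and $\Omega_{K+1}=U_{K+1}$. Write $U_n=Z_nZ_n^T$ with $Z_n$ of full column rank. Then $\hat v_n=Z_n\hat x$, where $\hat x$ minimises

$$\chi_n^2(x)=\big\|\sigma^{(n-1)}[\phi+Z_nx]-\sigma^{(n)}[\phi]\big\|^2_{S_n^{-1}}+|x|^2, \tag{8}$$

with $\|r\|_W^2=r^TWr$. This is a descent by one order in which the theory covariance supplies the weights.

The orders are now joined in one fit. Factorise $\Omega_n=Y_nY_n^T$ and introduce the parameters $z=(\theta,x_1,\dots,x_{K+1})$. The order-$k$ set is

$$\phi_k(z)=\Phi\theta+\sum_{n>k}(\hat v_n+Y_nx_n). \tag{9}$$

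Every process is evaluated with the set of its own order, as $\sigma_a^{(k_a)}[\phi_{k_a}(z)]$. For the fitted processes these values form a vector $y_0+Mz$, and for the unfitted processes to be predicted they form $\sigma_0+Lz$. The block $M_\theta$ of $M$ that multiplies $\theta$ is assumed to have rank $p$.

The remainders $\bar e_a=\sum_{n>k_a}e_{a,n}$ have covariances $\bar S_{\rm fit}$ and $\bar S_{\rm pred}$ for the two groups. With the data in their original units and with experimental covariance $C$, the fit minimises

$$\chi^2(z)=\|y-y_0-Mz\|^2_{\Gamma^{-1}}+z^T\Lambda z,\qquad \Gamma=C+\bar S_{\rm fit}, \tag{10}$$

where $\Lambda$ projects onto the $x_n$. Let $\hat z$ be the minimum and $H=M^T\Gamma^{-1}M+\Lambda$. The central sets are $\phi_k(\hat z)$, and the error members follow from $H^{-1}$.

A competing rule may be any function of the data and of the calculated corrections. It is called *equivariant* if adding $M_\theta\theta'$ to the data changes its result by the same amount as $\theta\to\theta+\theta'$ changes the true values. Within the linearisation (5), this includes all least-squares fits with free $\theta$ and fixed weights. In particular, it includes separate fits at each order and fits with theory covariances or nuisance parameters. Averages below are taken over the measurement errors and the corrections (6).

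**Statement 4.** *For every $\theta$, the predictions $\hat\sigma=\sigma_0+L\hat z$ are unbiased and have the error covariance*

$$V=LH^{-1}L^T+\bar S_{\rm pred}. \tag{11}$$

*Any equivariant rule $\tilde\sigma$ satisfies*

$$\big\langle(\tilde\sigma-\sigma)(\tilde\sigma-\sigma)^T\big\rangle=V+\big\langle(\tilde\sigma-\hat\sigma)(\tilde\sigma-\hat\sigma)^T\big\rangle. \tag{12}$$

*For any rule whatsoever and any vector $w$, the supremum over $\theta$ of the mean squared error of $w^T\tilde\sigma$ is at least $w^TVw$.*

*Proof.* Condition on all calculated corrections. Then $v_n=\hat v_n+Y_nx_n$ with independent standard Gaussian $x_n$. The remainders contain only uncalculated $e_{a,n}$ and are independent of the $x_n$. Equations (5) and (6) become

$$y=y_0+Mz+\nu,\qquad \sigma=\sigma_0+Lz+\bar e,$$

where $\operatorname{Cov}z=\Lambda$, $\operatorname{Cov}\nu=\Gamma$ and $\operatorname{Cov}\bar e=\bar S_{\rm pred}$. The three vectors are independent.

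The normal equations give

$$\hat z-z=H^{-1}g,\qquad g=M^T\Gamma^{-1}\nu-\Lambda z .$$

The vector $g$ is centred and has covariance $H$. This proves Eq. (11).

Let the rows of a matrix $T$ span the orthogonal complement of the range of $M_\theta$. Since $\operatorname{Cov}(g,y)=(1-\Lambda)M^T$ and $TM_\theta=0$, the Gaussian vectors $g$ and $Ty$ are independent. Hence $\hat\sigma-\sigma$ is centred and independent of $Ty$. The normal equations also show that $\hat\sigma$ is equivariant. The difference $\tilde\sigma-\hat\sigma$ is therefore unchanged by $y\to y+M_\theta\theta'$, and depends on the data only through $Ty$. The cross term vanishes, which proves Eq. (12).

Finally, draw $\theta$ from a centred Gaussian with covariance $s^2$ times the unit matrix. The mean squared error of any rule, averaged over $\theta$, is at least the posterior variance

$$w^T\Big[L\big(H+s^{-2}(1-\Lambda)\big)^{-1}L^T+\bar S_{\rm pred}\Big]w .$$

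This tends to $w^TVw$ as $s\to\infty$. None of these covariances depends on the values of the calculated corrections, so the conditioning can be removed. ∎

The same sets are thus optimal for every $w$. An equivariant competitor is strictly worse for a given observable unless it returns the same prediction almost surely. To predict a fitted process, its remainder is moved from $\Gamma$ into the nuisance parameters. The proof is unchanged, and the prediction acquires a correlated shift of the kind derived in Ref. [7].

If some data are known only below order $K$, Eq. (10) evaluates them with the corresponding lower-order set. Statement 4 then also improves the highest-order predictions, which is the case relevant to approximate N³LO fits.

If all data are known to order $K$, the parameters $x_1,\dots,x_K$ decouple from them. The highest-order set $\hat\phi_K$ is then the usual fit with theory nuisance parameters, with error covariance $\Sigma_K$. The other sets and their joint error covariance are

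$$\hat\phi_k=\hat\phi_K+\sum_{n=k+1}^K\hat v_n,\qquad \Sigma_{kl}=\Sigma_K+\sum_{n=\max(k,l)+1}^K\Omega_n . \tag{13}$$

The members of $\Sigma_K$ are shared by all orders, and those of $\Omega_n$ by the orders below $n$. Using $\hat\phi_K$ in a lower-order calculation costs the extra covariance $D_a\sum_{n=k_a+1}^{K}(U_n-\Omega_n)D_a^T$.

The size of the universal part is an input, so the effect of misjudging it must be examined. Consider the step from $K$ to $K-1$, with all data known to order $K$, and drop the index $K$ on $Z$, $D$ and $S$. Rotate the columns of $Z$ so that $Z^TD^TS^{-1}DZ=\operatorname{diag}(d_j)$, and assume $d_j>0$. Assume also that the columns of $Z$ lie in the range of $\Phi$, so that a separate fit can absorb the universal shift completely.

**Statement 5.** *Let the descent be performed with $\lambda U_K$ in place of the true $U_K$. For $1/2\le\lambda\le2$, no prediction for unfitted processes at orders $K-1$ and $K$ has a larger mean squared error than with highest-order PDFs, or than with separate fits using any weights. No larger interval has this property for all $d_j$.*

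*Proof.* The PDF error splits into two independent parts. One depends on the order-$K$ corrections, and the other on the measurement errors and the corrections beyond order $K$. The second part is the error of an equivariant estimate of $\phi_K$. It does not depend on $\lambda$, and the proof of Statement 4 shows that $\hat\phi_K$ minimises it.

For the first part, write $v_K=Zx$ and $c_K=DZx+e$. Equation (8), with the penalty $|x|^2/\lambda$, gives

$$\hat x-x=\operatorname{diag}(d_j+1/\lambda)^{-1}\big(Z^TD^TS^{-1}e-x/\lambda\big).$$

The components are independent and have variances

$$q_j=\frac{1+\lambda^2d_j}{(1+\lambda d_j)^2}. \tag{14}$$

Highest-order PDFs correspond to $\hat x=0$, with variance 1.

A separate fit estimates $v_K$ as $Bc_K$ for some $B$ with $BDZ=Z$. Any fixed offset from its lower-order evolution only adds to the mean squared error. Put $B_0=Z\operatorname{diag}(1/d_j)Z^TD^TS^{-1}$. Then $(B-B_0)SB_0^T=0$, so

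$$BSB^T\succeq B_0SB_0^T=Z\operatorname{diag}(1/d_j)Z^T .$$

Equality is attained in the one-parameter case with a single reference process, which is also the fitted one.

Now $q_j<1$ is equivalent to $\lambda(1-d_j)<2$, which holds for all $d_j>0$ exactly when $\lambda\le2$. Likewise, $q_j<1/d_j$ is equivalent to $d_j(1-2\lambda)<1$, which holds for all $d_j>0$ exactly when $\lambda\ge1/2$. ∎

For $\lambda=1$, the variance in direction $j$ is $1/(1+d_j)$. The two existing prescriptions give 1 and at least $1/d_j$. The gain over the better of these bounds reaches a factor of two at $d_j=1$.

A weaker guarantee holds without linearisation or Gaussian assumptions. Minimise Eq. (8) with the full non-linear cross sections. For a process $a$ whose order-$n$ value is unknown, suppose only that some $x$ satisfies

$$\chi_n^2(x)+\big\|\sigma_a^{(n)}[\phi]-\sigma_a^{(n-1)}[\phi+Z_nx]\big\|^2_{S_{a,n}^{-1}}\le\rho^2 .$$

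The descended prediction is itself an admissible value of $\sigma_a^{(n)}[\phi]$, because the global minimiser $\hat x$ satisfies this inequality when the second term is zero. For any scalar observable, its worst-case error is therefore at most the diameter of the admissible values. Every rule has a worst-case error of at least half that diameter. Descent is thus optimal within a factor of two for every $\rho$.

Equation (8) can also be applied to each replica of a neural-network fit. Since $|\hat x|^2\le\chi_n^2(0)$, the descended replica tends to its parent as the two orders approach each other. It therefore inherits the functional fluctuations that common data replicas leave uncorrelated [2].

## 3 Application to the ratio of $WW$ and $Z$ production cross sections at the LHC

Reference [1] gives three predictions for $\sigma_{WW}/\sigma_Z$ at $\sqrt s=7$ TeV, all with the NLO matrix element for $WW$:

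- $R_{\rm same}$ uses NLO calculations and NLO PDFs throughout.
- $R_{\rm mix}$ uses the NNLO calculation and the correlated NNLO PDFs for the $Z$ boson.
- $R_{\rm top}$ uses the NNLO calculation for the $Z$ boson and NNLO PDFs for both processes.

They are listed in Table 1.

| Ratio | Value | Experimental | Model | Combined PDF | Scale |
|---|---|---|---|---|---|
| $R_{\rm same}$ | 1.543 | ±0.008 | +0.023, −0.021 | +0.024, −0.022 | +0.069, −0.058 |
| $R_{\rm mix}$ | 1.517 | ±0.010 | +0.036, −0.027 | +0.037, −0.029 | +0.050, −0.046 |
| $R_{\rm top}$ | 1.527 | ±0.008 | +0.023, −0.022 | +0.024, −0.023 | not given |

*Table 1. Predictions of Ref. [1] in units of $10^{-3}$. The combined PDF column is the quadratic sum of the two preceding columns.*

The arXiv text of Ref. [1] quotes a total uncertainty of $^{+0.051}_{-0.047}$ for $R_{\rm mix}$. This is the value obtained if the model column is omitted. Including it gives $^{+0.062}_{-0.054}$, against $^{+0.073}_{-0.062}$ for $R_{\rm same}$. The gain from separate correlated fits is then 13–15%, because the PDF uncertainty grows while the scale uncertainty falls.

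Descent avoids this growth. By Eq. (13), any variation of the NNLO fit moves the NLO set by the same amount. To the accuracy of Eq. (5), the descended ratio therefore has the experimental and model uncertainties of $R_{\rm top}$. Their combination is 35% smaller than for $R_{\rm mix}$ in the upward direction and 19% smaller in the downward direction.

Reference [1] cautioned that $R_{\rm top}$ may understate the PDF uncertainty. In the model (6), the PDF-like error that this prescription leaves out is $D_{WW}v_2$, the universal part of the NNLO correction to $WW$ production. Descent estimates this term and reduces its variance from $D_{WW}U_2D_{WW}^T$ to $D_{WW}\Omega_2D_{WW}^T$.

The comparison is explicit if the PDFs have a single relevant degree of freedom, the logarithm of the quark luminosity. Normalise the observables so that $D_a=1$, and use DIS and $Z$ production as the reference processes. Let $u^2$ be the variance of the universal NNLO correction. Let $s_{\rm DIS}^2$, $s_Z^2$ and $s_{WW}^2$ be the process-specific variances. Equation (5) gives

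$$\ln R_{\rm mix}=\ln R_{\rm top}+c_{{\rm DIS},2},\qquad \ln R_{\rm same}=\ln R_{\rm top}+c_{Z,2},$$

while the full NNLO result is $\ln R_{\rm top}+c_{WW,2}$. By Eq. (7), the descended ratio is a weighted geometric mean of the three published ones:

$$\ln R_{\rm d}=\omega^2\left(\frac{\ln R_{\rm top}}{u^2}+\frac{\ln R_{\rm mix}}{s_{\rm DIS}^2}+\frac{\ln R_{\rm same}}{s_Z^2}\right),\qquad \frac1{\omega^2}=\frac1{u^2}+\frac1{s_{\rm DIS}^2}+\frac1{s_Z^2}. \tag{15}$$

Relative to the full NNLO result, the mean squared errors of the logarithms of $R_{\rm top}$, $R_{\rm mix}$, $R_{\rm same}$ and $R_{\rm d}$ are, respectively,

$$s_{WW}^2+u^2,\qquad s_{WW}^2+s_{\rm DIS}^2,\qquad s_{WW}^2+s_Z^2,\qquad s_{WW}^2+\omega^2. \tag{16}$$

The last is strictly the smallest. The term $s_{\rm DIS}^2$ arises at the low scales of the HERA data and is absent from the scale column of Table 1. In this model, $R_{\rm mix}$ improves on $R_{\rm same}$ only if $s_{\rm DIS}<s_Z$, whereas $R_{\rm d}$ always does.

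As an illustration, $u=s_{\rm DIS}=s_Z$ gives $R_{\rm d}=1.529\times10^{-3}$ and reduces the removable variance by a factor of three. The term $s_{WW}^2$ cannot be removed by any choice of PDFs.

$WW$ production has since been calculated at NNLO [17] and $Z$ production at N³LO [18]. The numbers above are therefore a comparison with Ref. [1] and do not compete with those calculations. The same mismatch now occurs one order higher, where the results of Section 2 apply with $K=3$.

## 4 Summary

PDF sets correlated between all perturbative orders are constructed by deriving the lower orders from a single fit. At leading order in the experimental errors, this gives the minimal variance for every mixed-order prediction with a given noise-free value, and the minimal number of error members. For linear fits, it halves the total variance of the difference between a lower order and the highest one, which is the best possible.

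With theory covariances as weights, the construction is minimax optimal for all processes simultaneously in the linear Gaussian model of Eqs. (5) and (6). Its advantage over order-matched fits and over highest-order PDFs is given exactly by Eq. (12). Under the conditions of Statement 5, the advantage survives a factor-of-two error in the assumed universal variance.

No PDF grids are delivered here. The numerical gain in a global fit depends on the covariances $U_n$ and $S_{a,n}$ and remains to be evaluated.
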